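# Averaging with Formulae: Logical Characterisations of TotP and of Approximate Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achilleos and Chalki (2023) captured the counting classes SpanL and TotP by logics with least fixed points over sets of strings, and asked for a simpler logic for TotP. We capture TotP with no recursion and with ordinary numerical semantics. We then pass from SpanL, whose functions admit a fully polynomial randomized approximation scheme (fpras), to all functions with an fpras. We give a logic with decidable syntax in which an fpras can be computed from every sentence, and in which $f+1$ is definable if and only if the counting function $f$ has an fpras. This holds over all finite structures, with or without an order. For self-reducible functions, a logic with only finite sums and products suffices, up to rounding to the nearest integer.

## 1 Introduction

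This paper studies the descriptive complexity of counting problems that are easy to decide or easy to approximate. We start from first-order sums and products and add one guarded second-order quantifier. The choice of guard determines which class is captured.

Valiant's class #P [21] consists of the functions that count solutions to problems in NP. Saluja, Subrahmanyam and Thakur [20] characterised it by counting the relations that satisfy a first-order formula. Arenas, Muñoz and Riveros [4] brought sums and products into the syntax, obtaining Quantitative Second-Order logic (QSO).

Since exact counting is usually hard, one would like a logic for the problems that have an fpras. This is a long-standing question [1], and it has also been asked inside TotP [5]. The obstacle is that being an fpras is a promise about an algorithm, and the promise cannot be checked from its text.

Two classes have guided work on this question. TotP is the parsimonious closure of the self-reducible problems with an easy decision version [18]. Its subclass SpanL contains only functions with an fpras [3]. Achilleos and Chalki [1] captured both classes over ordered structures, using a two-step semantics and a quantitative least fixed point.

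**Our contribution.** We strengthen these characterisations in three ways.

1. *TotP needs no recursion* (Theorem 11). It is captured by counting the relations that satisfy a first-order formula of one fixed shape. This answers the question in [1, Section 7] about a simpler logic for TotP.

2. *A logic captures all approximable functions* (Theorem 15 and Corollary 16). Every sentence of our logic $\mathsf{QFO}(\mathsf{Avg}^\infty)$ has an fpras, which can be computed from the sentence. Conversely, every positive function with an fpras is defined exactly by a sentence, and no order is needed. Together, the two logics characterise the approximable part of TotP.

3. *For self-reducible problems, finite sums suffice* (Theorem 19). Such a function has an fpras if and only if it is within $1/4$ of a sentence of $\mathsf{QFO}(\mathsf{Avg})$, a fragment of QSO with fixed-point atoms and rational constants. The sentence therefore determines the exact count.

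Sentences of the last two logics may take non-integer values. Section 6.2 shows that relativising techniques can neither avoid this nor remove self-reducibility from the third result. We do not give an fpras for any new concrete problem.

**Related work.** Earlier logics and machine classes give sufficient conditions for an fpras. They include fragments of #FO [20] and of QSO [4], and SpanL [3]. Meel and de Colnet [16] went beyond SpanL with an fpras for #CFG and #DNNF, on which Hecher and Lanzinger [9] built the class spanALP. Corollary 16 covers all these classes, and its condition is also necessary. To our knowledge, no earlier logic with decidable syntax has this property. For complete problems and logical subclasses of TotP, see [2, 6].

Two works are close in spirit.

- Eickmeyer and Grohe [7] capture BPP on unordered structures by a logic with random relations, whose syntax is undecidable. We borrow their use of a random order.
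- Kabanets, Rackoff and Cook [13] show that the additively approximable real functions have a complete problem, although none is known for BPP. The idea that real values can remove a promise is theirs. Their completeness concerns approximate values, whereas we need exact ones.

Lemma 12 adapts the residual correction in the Bernoulli factory of Keane and O'Brien [14], with a random precision level as in [19]. Lemma 17 is Knuth's estimator [15], guided by approximate counts as in [12].

## 2 Preliminaries

Structures are finite and relational and have at least two elements. We write $n$ for the size of the universe $A$ of $\mathcal A$. Functions on structures are invariant under isomorphism. Algorithms receive the standard encoding $\mathrm{enc}(\mathcal A)$ under an arbitrary enumeration of $A$, or under the built-in order if there is one. Randomized algorithms toss fair coins, and time bounds are worst-case.

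### 2.1 Classes of counting problems

An NPTM is a non-deterministic polynomial-time Turing machine with at most two moves from each configuration. For a function $f$, let $L_f=\{x: f(x)>0\}$.

**Definition 1** ([18]). A function $f$ is in TotP if some NPTM has exactly $f(x)+1$ computation paths on every input $x$.

The following reformulation is standard.

**Lemma 2.** $f\in\mathsf{TotP}$ if and only if $L_f\in\mathsf P$ and some NPTM has exactly $f(x)$ paths on every $x\in L_f$.

*Proof.* Suppose a machine has $f(x)+1$ paths. Then $x\in L_f$ exactly when its leftmost path meets a branching. Deleting the left alternative at the last such branching, which can be located in polynomial time, removes one path. Conversely, halt if $x\notin L_f$, and otherwise branch between halting and running the given machine. ∎

**Definition 3.** An *fpras* for a non-negative real function $g$ takes an input $x$ and $\varepsilon\in(0,1)$ and runs in time $\mathrm{poly}(|x|,1/\varepsilon)$. It outputs a rational $Y\ge0$ such that $|Y-g(x)|\le\varepsilon g(x)$ with probability at least $3/4$.

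Taking a median reduces the failure probability to $\delta$ at a cost of $O(\log(1/\delta))$ repetitions. For $\varepsilon=1/2$ the output has polynomially many bits. So if $g$ has an fpras, there is a $d$ such that
$$2^{-n^d}\le g(\mathcal A)\le 2^{n^d}\qquad\text{whenever } g(\mathcal A)>0. \tag{1}$$

**Lemma 4.** Let $f$ be $\mathbb N$-valued and $c\in\{0,1\}$. If $g$ has an fpras and $|g-f-c|\le 1/4$ everywhere, then $f$ has an fpras.

*Proof.* Estimate $g$ by $Y$ with accuracy $\eta=\varepsilon/9$, and output the natural number nearest to $Y-c$. With probability at least $3/4$ we have $|Y-c-f|\le 1/4+e$, where $e=\eta(f+5/4)$. If $e<1/4$, the output is $f$. Otherwise $f\ge1$, and the error is at most $3/4+e\le4e\le\varepsilon f$. ∎

**Definition 5** ([18], see also [1]). A function $u:\{0,1\}^*\to\mathbb N$ is *self-reducible* if there are polynomials $r,q$ and polynomial-time functions $t,w,h$, with $t$ and $w$ taking values in $\mathbb N$, such that:

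(a) $u(y)=t(y)+\sum_{i=0}^{r(|y|)}w(y,i)\,u(h(y,i))$ for all $y$;

(b) in the recursion tree of $x$, all instances down to depth $q(|x|)$ have length polynomial in $|x|$;

(c) at depth $q(|x|)$, the values of $u$ can be computed in time polynomial in $|x|$.

### 2.2 Logics

We write FO for first-order logic and FO(LFP) for its extension by least fixed points. On ordered structures, tuples are compared lexicographically.

We use the Immerman–Vardi theorem [10]: a property of ordered structures is decidable in polynomial time if and only if it is definable in FO(LFP). A fixed FO(LFP) formula can be evaluated in polynomial time on any structure.

A quantitative sentence $\alpha$ *defines* $g$ if $[\![\alpha]\!](\mathcal A)=g(\mathcal A)$ for all $\mathcal A$. A logic *captures* a class if its sentences define exactly the functions in that class.

## 3 The quantitative logics

### 3.1 The syntax

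Let $X$ be a relation variable and $\bar x$ a tuple of distinct variables of the same arity. We abbreviate $\bar y<\bar x\wedge X(\bar y)$ by $X_{<\bar x}(\bar y)$.

**Definition 6.** A formula $\varphi(X,\bar x)$ is *causal* if it binds no variable of $\bar x$ and mentions $X$ only in subformulae $X_{<\bar x}(\bar y)$. For causal $\varphi$ and $\psi$, put $\mathrm{dev}(X,\bar x):=\neg\big(X(\bar x)\leftrightarrow\psi(X,\bar x)\big)$ and
$$\mathsf{Dev}\,X\bar x.(\varphi,\psi):=\Sigma X.\Big(\exists\bar x\,\mathrm{dev}(X,\bar x)\wedge\forall\bar x\,\big(\mathrm{dev}(X,\bar x)\to\varphi(X,\bar x)\big)\Big).$$

Thus $\psi$ gives a default value for each tuple, and $\varphi$ says where the default may be overridden. We count the relations that override it at least once.

**Definition 7.** Our three logics share the grammar
$$\alpha::=\varphi\mid c\mid\gamma\mid(\alpha+\alpha)\mid(\alpha\cdot\alpha)\mid\Sigma x.\alpha\mid\Pi x.\alpha ,$$
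with the following choices.

| Logic | Boolean formulae | Constants $c$ | $\gamma$ |
|---|---|---|---|
| $\mathsf{QFO}(\mathsf{Dev})$ | FO | $\mathbb N$ | $\mathsf{Dev}\,X\bar x.(\varphi,\psi)$ |
| $\mathsf{QFO}(\mathsf{Avg})$ | FO(LFP) | $\mathbb Q_{\ge0}$ | $\mathsf{Avg}\,X.(1+\varphi)$ |
| $\mathsf{QFO}(\mathsf{Avg}^\infty)$ | FO(LFP) | $\mathbb Q_{\ge0}$ | $\mathsf{Avg}^\infty X.(1+\varphi)$ |

No $\alpha$ has a free relation variable. Under $\mathsf{Avg}^\infty$, the formula $\varphi$ may use two further symbols, $\mathrm{Num}$ and $\prec$. The syntax of all three logics is decidable.

### 3.2 The semantics

As in QSO, a Boolean formula has value 0 or 1. The quantifiers $\Sigma x$ and $\Pi x$ are a sum and a product over $A$, and $\Sigma X$ is a sum over all relations of the arity of $X$.

Let $\Pr_{\mathcal B}[\varphi]$ be the fraction of the interpretations of $X$ over $\mathcal B$ that satisfy $\varphi$. Let $\mathcal A\oplus N$ be $\mathcal A$ together with $N$ new elements $1,\dots,N$, which are marked by $\mathrm{Num}$ and linearly ordered by $\prec$. We set
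$$[\![\mathsf{Avg}\,X.(1+\varphi)]\!](\mathcal A)=1+\Pr\nolimits_{\mathcal A}[\varphi],$$
$$[\![\mathsf{Avg}^\infty X.(1+\varphi)]\!](\mathcal A)=1+\sum_{j\ge1}2^{-j}\Pr\nolimits_{\mathcal A\oplus 2^jn}[\varphi].$$
Free first-order variables keep their values in $A$.

**Example 8.** Consider ordered simple graphs with edge relation $R$. The sentence
$$1+\mathsf{Dev}\,Xx.\big(\neg\exists y\,(X_{<x}(y)\wedge R(y,x)),\ \bot\big)$$
counts the independent sets. If $\iota(X)$ says that $X$ is independent, then $(\Pi x.2)\cdot\mathsf{Avg}\,X.(1+\iota(X))$ is $2^n$ plus the number of independent sets.

### 3.3 Discussion on the choice of the logics

We have $\mathsf{Avg}\,X.(1+\varphi)=(\Pi\bar y.\tfrac12)\cdot\Sigma X.(1+\varphi)$, where $\bar y$ has the arity of $X$. So $\mathsf{Avg}$ is just a normalised second-order sum. The summand 1 is the guard that turns additive errors into relative ones. Without it, all of #P would be definable over ordered structures.

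The new elements under $\mathsf{Avg}^\infty$ serve a different purpose. An fpras may use more time as its precision grows. The term with index $j$ provides time $\mathrm{poly}(2^jn)$, but has weight only $2^{-j}$.

## 4 A logic without recursion that captures TotP

**Proposition 9.** Over ordered structures, every $f\in\mathsf{TotP}$ is defined by a sentence $\mathsf{Dev}\,X\bar x.(\varphi,\psi)$ with $\varphi,\psi\in\mathrm{FO}$.

*Proof.* Let $M$ have $f(\mathcal A)+1$ paths on $\mathcal A$. Deterministic simulation steps do not change the number of paths. So we may assume that $M$ has one tape and halts within $n^c-1$ steps, using at most $n^c$ cells. We may also assume that its input is padded so that the initial content of each cell is FO-definable, as in the proof of Fagin's theorem [10]. A halting configuration is repeated at all later times.

Let $\Gamma$ be the set of cell contents, where the scanned cell also carries the state. Let $\Gamma_{\mathrm{br}}\subseteq\Gamma$ consist of the contents at which $M$ has two moves. Encode $\Gamma\cup\{*\}$ by distinct $b$-tuples over $\{\min,\max\}$, with $*=(\max,\dots,\max)$.

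The relation $X$ has arity $2c+b$, and we write $\bar x=(\bar t,\bar\imath,\bar s)$. For $\bar s\in\Gamma$, the atom $X(\bar t,\bar\imath,\bar s)$ will mean that cell $\bar\imath$ contains $\bar s$ at time $\bar t$. The atom $X(\bar t,\overline{\max},*)$ will record the choice made at time $\bar t$. Its argument is the last tuple with time component $\bar t$. Put
$$\varphi:=\ \bar\imath=\overline{\max}\ \wedge\ \bar s=*\ \wedge\ \exists\bar\imath'\bigvee_{\bar a\in\Gamma_{\mathrm{br}}}X_{<\bar x}(\bar t,\bar\imath',\bar a).$$
Let $\psi$ say that $\bar s\in\Gamma$ and that one of the following holds:

- $\bar t$ is minimal and $\bar s$ is the initial content of cell $\bar\imath$;
- $\bar t$ is not minimal, and $\bar s$ is the new content of cell $\bar\imath$, as determined by the cells $\bar\imath-1,\bar\imath,\bar\imath+1$ and the choice bit at time $\bar t-1$.

Both formulae are first-order and causal.

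Suppose $X$ satisfies $\forall\bar x(\mathrm{dev}\to\varphi)$. By induction on $\bar t$, its cell atoms at time $\bar t$ describe the configuration reached under the earlier choice bits. The choice bit at time $\bar t$ is unconstrained if that configuration branches, and is false otherwise. All remaining atoms are false.

Hence these relations are in bijection with the paths of $M$. Exactly one of them never deviates, namely the one whose choice bits are all false. The sentence therefore has value $f(\mathcal A)$. ∎

**Proposition 10.** Every sentence of $\mathsf{QFO}(\mathsf{Dev})$ defines a function in TotP. This remains true if the Boolean formulae are taken from FO(LFP).

*Proof.* We use induction on formulae, treating the values of free variables as part of the input. Boolean formulae and constants are covered by Lemma 2.

For $\mathsf{Dev}\,X\bar x.(\varphi,\psi)$, a machine builds $X$ by visiting the tuples in increasing order. By causality, it can evaluate $\varphi$ and $\psi$ at the current tuple from the part already built. If $\varphi$ holds, it branches on whether to include the tuple. Otherwise it follows $\psi$. Its paths correspond to the relations satisfying $\forall\bar x(\mathrm{dev}\to\varphi)$, and exactly one of these never deviates. So the machine has one more path than the value of the formula.

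For sums and products, we use Lemma 2 to decide which arguments are non-zero. This decides whether the result is non-zero. For a non-zero sum, branch to one of the non-zero summands and run its machine. For a non-zero product, run the machines for the factors one after another. In both cases the number of paths equals the value and the time is polynomial, so Lemma 2 applies again. ∎

**Theorem 11.** $\mathsf{QFO}(\mathsf{Dev})$ captures TotP over finite ordered structures, and so does its extension with FO(LFP) formulae.

*Proof.* Combine Propositions 9 and 10. ∎

## 5 A logic that captures the approximable functions

In this section, structures need not be ordered.

### 5.1 Expressing approximable functions

We first turn approximations of a number into an exact probability. Each level of the sum in $\mathsf{Avg}^\infty$ estimates the error left by the earlier levels and corrects part of it.

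**Lemma 12.** Let $\theta$ map structures to $[1/4,3/4]$. Suppose a randomized algorithm computes, in time $\mathrm{poly}(n,1/\varepsilon)$, a rational $T$ with $\mathbb E|T-\theta(\mathcal A)|\le\varepsilon$. Then some sentence $\mathsf{Avg}^\infty X.(1+\varphi)$ defines $1+\theta$.

*Proof.* For $j\ge1$, define a procedure $G_j(\mathcal A)$ recursively.

1. Give each element of $A$ an independent uniform label in $\{0,1\}^{2^jn}$. If two labels coincide, return 0. Otherwise re-encode $\mathcal A$ in the order of the labels.
2. Compute $T$ with $\varepsilon=2^{-j-5}$. For each $i<j$, let $\hat p_i$ be the mean of $2^8\cdot16^{j-i}$ independent runs of $G_i(\mathcal A)$.
3. Put $U=2^jT-\sum_{i<j}2^{j-i}\hat p_i-\frac12$. Move $U$ to the nearest point of $[0,1]$ and round down to a multiple of $1/16$, obtaining $U'$. Return 1 with probability $U'$, and 0 otherwise.

Let $p_j$ be the probability that $G_j$ returns 1. Because of step 1, it depends only on the isomorphism type of $\mathcal A$.

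*The value.* Define
$$r_j=2^{j-1}\Big(\theta-\sum_{i<j}2^{-i}p_i\Big),\qquad u_j=2r_j-\tfrac12 .$$
Then $r_1=\theta$ and $r_{j+1}=\frac12+u_j-p_j$. We claim that $r_j\in[1/4,3/4]$ for all $j$.

Assume this for $j$, so that $u_j\in[0,1]$. Note that $u_j$ is the expression for $U$ with $\theta$ and $p_i$ in place of $T$ and $\hat p_i$. The mean of $M$ independent bits has standard deviation at most $1/(2\sqrt M)$. Hence, for any distinct labels,
$$\mathbb E|U-u_j|\le\frac1{32}+\sum_{\ell\ge1}\frac{2^\ell}{32\cdot4^\ell}=\frac1{16}.$$
Moving $U$ into $[0,1]$ does not increase its distance from $u_j$, and rounding adds at most $1/16$. Two labels coincide with probability at most $\binom n2 2^{-2n}\le1/16$. Therefore $|p_j-u_j|\le3/16$, which gives $r_{j+1}\in[1/4,3/4]$.

Since the $r_j$ are bounded, it follows that
$$\theta=\sum_{j\ge1}2^{-j}p_j. \tag{2}$$

*The running time.* Let $C_j$ bound the number of procedure calls in a run of $G_j$, including the first. We may take $C_j=1+\sum_{i<j}2^8\,16^{j-i}C_i$. As $2^8\sum_{\ell\ge1}2^{-10\ell}<1/2$, induction gives $C_j\le2^{14j}$.

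Each call does $\mathrm{poly}(n,2^j)$ work of its own. So there is a constant $k\ge2$ such that steps 2 and 3, with all their recursive calls, take at most $N^k$ time, where $N=2^jn$.

*The formula.* Let $X$ be a $k$-ary relation over $\mathcal A\oplus N$. Read the label of $a\in A$ from the bits $X(a,1,\dots,1,v)$ for $v=1,\dots,N$. Read the coins for steps 2 and 3 from the restriction of $X$ to $\mathrm{Num}^k$. These sets of tuples are disjoint, so for uniform $X$ the labels and coins are uniform and independent.

Distinctness of the labels is first-order expressible. When it holds, a first-order formula defines a linear order on $\mathcal A\oplus N$: first $A$ in label order, then the numbers. Given this order, one can recover $j$ from $N/n$ and decide in polynomial time whether steps 2 and 3 return 1.

By the Immerman–Vardi theorem, an FO(LFP) sentence expresses this property. Substitute the defined order into it, and conjoin distinctness of the labels. The resulting $\varphi$ satisfies $\Pr_{\mathcal A\oplus2^jn}[\varphi]=p_j$, and (2) completes the proof. ∎

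**Proposition 13.** Every strictly positive function $g$ with an fpras is defined by a sentence
$$\Pi\bar x.\Big(\tfrac34\cdot\mathsf{Avg}^\infty X.(1+\varphi)\Big),$$
where $\bar x$ does not occur in $\varphi$.

*Proof.* Take $d$ as in (1), and put $m=n^{d+4}\ge16n^d$. Then $g^{1/m}\in[2^{-1/16},2^{1/16}]$, so
$$\theta:=\tfrac43\,g^{1/m}-1\in[1/4,3/4].$$

To estimate $\theta$, obtain an estimate $Y$ of $g$ with accuracy $\varepsilon/4$ and failure probability $\varepsilon/4$. Compute $\frac43Y^{1/m}-1$ to within $\varepsilon/4$, and move it to the nearest point of $[0,1]$. When $Y$ is accurate, $Y^{1/m}$ has relative error at most $\varepsilon/4$. The expected error is therefore at most $\frac74\cdot\frac\varepsilon4+\frac\varepsilon4+\frac\varepsilon4<\varepsilon$.

Lemma 12 now provides $\varphi$. If $\bar x$ has length $d+4$, the sentence has value $\big(\frac34(1+\theta)\big)^m=g$. ∎

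### 5.2 $\mathsf{QFO}(\mathsf{Avg}^\infty)$ captures the approximable functions over finite structures

**Proposition 14.** From any sentence $\alpha$ of $\mathsf{QFO}(\mathsf{Avg})$ or $\mathsf{QFO}(\mathsf{Avg}^\infty)$ one can compute an fpras for $[\![\alpha]\!]$, together with its time bound. Moreover, $\{\mathcal A:[\![\alpha]\!](\mathcal A)>0\}$ is definable in FO(LFP).

*Proof.* Expand the first-order sums and products over $A$. This gives an expression over $+$ and $\cdot$ with $K=\mathrm{poly}(n)$ leaves. Each leaf is either a non-negative rational that we can compute exactly, or an average $1+p$ with $p\in[0,1]$.

Put $\eta=\varepsilon/(2K)$ and $J=\lceil\log_2(2/\eta)\rceil$. For a leaf given by $\mathsf{Avg}^\infty$, one trial proceeds as follows. Toss a coin at most $J$ times, and return 0 if no head appears. If the first head appears at toss $j$, choose $X$ uniformly over $\mathcal A\oplus2^jn$ and return the truth value of $\varphi$. A trial takes time $\mathrm{poly}(n,1/\eta)$, and its mean is within $\eta/2$ of $p$. For $\mathsf{Avg}$, a trial simply chooses $X$ over $\mathcal A$.

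By Hoeffding's inequality, $O(\eta^{-2}\log(8K))$ trials estimate $p$ to within $\eta$, with failure probability at most $1/(4K)$. This estimates $1+p$ with relative error at most $\eta$.

Evaluate the expression exactly on these estimates. With probability at least $3/4$ they are all accurate. By induction on the expression, the result then differs from $[\![\alpha]\!](\mathcal A)$ by a factor in $[(1-\eta)^K,(1+\eta)^K]\subseteq[1-\varepsilon,1+\varepsilon]$.

For the last claim, replace averages and positive constants by $\top$, and the constant 0 by $\bot$. Replace $+,\cdot,\Sigma,\Pi$ by $\vee,\wedge,\exists,\forall$. ∎

**Theorem 15.** Over all finite structures, a non-negative real function $g$ is definable in $\mathsf{QFO}(\mathsf{Avg}^\infty)$ if and only if it has an fpras and $\{\mathcal A:g(\mathcal A)>0\}$ is definable in FO(LFP).

*Proof.* Necessity is Proposition 14. For sufficiency, let $\chi$ define the set on which $g>0$. The function that equals $g$ where $\chi$ holds, and equals 1 elsewhere, is positive and has an fpras. Proposition 13 gives a sentence $\alpha$ for it, and $\chi\cdot\alpha$ defines $g$. ∎

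**Corollary 16.** Let $f$ be an $\mathbb N$-valued function.

(a) Over all finite structures, $f$ has an fpras if and only if $f+1$ is definable in $\mathsf{QFO}(\mathsf{Avg}^\infty)$.

(b) Over ordered structures, $f$ is definable in $\mathsf{QFO}(\mathsf{Avg}^\infty)$ if and only if $f$ has an fpras and $L_f\in\mathsf P$.

(c) Over ordered structures, $f$ is in TotP and has an fpras if and only if it is definable in both $\mathsf{QFO}(\mathsf{Dev})$ and $\mathsf{QFO}(\mathsf{Avg}^\infty)$.

*Proof.* An fpras for $f$ gives one for $f+1$, and Lemma 4 gives the converse. So (a) follows from Theorem 15. For (b), extend $f$ by 0 to structures in which $\le$ is not a linear order, and apply Theorem 15 and the Immerman–Vardi theorem. Part (c) follows from (b), Theorem 11 and Lemma 2. ∎

Part (c) applies to every function in SpanL or spanALP [3, 9]. It also applies to counting perfect matchings, by [11] for bipartite graphs and by [17] for general graphs.

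## 6 A finite logic for self-reducible problems

### 6.1 $\mathsf{QFO}(\mathsf{Avg})$ characterises approximability of self-reducible functions

Without the new elements, a formula can simulate only polynomial time, so an fpras yields only inverse-polynomial precision. Self-reducibility lets us make the *mean* of an estimate exponentially precise.

Let $u$ be self-reducible, fix an input $x$, and put $Q=q(|x|)$. Given a function $\tilde u$ with non-negative rational values, define a *descent* from a node $y$ of the recursion tree of $x$. Write $y_i=h(y,i)$.

- At depth $Q$, return $u(y)$.
- At smaller depth, put $W=t(y)+\sum_iw(y,i)\tilde u(y_i)$. If $W=0$, return 0.
- Otherwise, with probability $t(y)/W$, return $W$. With probability $w(y,i)\tilde u(y_i)/W$, descend from $y_i$ and return the result multiplied by $W/\tilde u(y_i)$.

**Lemma 17.** Suppose $e^{-\eta}u(y)\le\tilde u(y)\le e^{\eta}u(y)$ at every node $y$ down to depth $Q$. Then the result $Y$ of a descent from $x$ satisfies $\mathbb EY=u(x)$ and, always,
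$$e^{-2Q\eta}u(x)\le Y\le e^{2Q\eta}u(x).$$

*Proof.* We use induction on the remaining depth. Note that $\tilde u$ and $u$ have the same zeros, and that $W$ is within a factor $e^\eta$ of $u(y)$. If $W=0$, then $u(y)=0$. Otherwise the expected result at $y$ is $t(y)+\sum_iw(y,i)u(y_i)=u(y)$.

Stopping at $y$ returns $W$, which is within the required range. Continuing at $y_i$ multiplies the ratio of result to true value by $\big(W/u(y)\big)\big(u(y_i)/\tilde u(y_i)\big)$, which lies in $[e^{-2\eta},e^{2\eta}]$. ∎

**Proposition 18.** Let $u$ be self-reducible with an fpras, let $\rho$ be computable in polynomial time, and let $f(\mathcal A)=u(\rho(\mathrm{enc}(\mathcal A)))$ on ordered structures. For every $k\ge1$ there is a sentence
$$\alpha=\Pi\bar x.\Big(\tfrac34\cdot\mathsf{Avg}\,X.(1+\varphi)\Big),$$
with $\bar x$ not occurring in $\varphi$, such that $|[\![\alpha]\!](\mathcal A)-f(\mathcal A)|\le2^{-n^k}$ for all $\mathcal A$.

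*Proof.* Put $x=\rho(\mathrm{enc}(\mathcal A))$, $\tau=2^{-n^k-1}$ and $F=u(x)+\tau$. Since $u$ has an fpras, we can fix $d$ such that $[F/2,2F]\subseteq[2^{-n^d},2^{n^d}]$ for all $\mathcal A$. Set
$$m=n^{d+4},\qquad L=n^d+n^k+1+\lceil\log_2(6m)\rceil,\qquad\delta=2^{-L},\qquad\eta=\frac1{8Q+4}.$$
Let $B=\mathrm{poly}(n)$ bound the lengths of the instances down to depth $Q$.

We construct a polynomial-time algorithm whose acceptance probability is very close to $\theta=\frac43F^{1/m}-1\in[0,1]$. For the moment, we allow it exact roots and coins of arbitrary bias.

1. Amplify the fpras for $u$ to accuracy $\eta/2$ and failure probability $\delta2^{-B-1}$. Choose one random string $\omega$ for it, and let $\tilde u(y)$ be its output on $y$ with coins $\omega$.
2. Put $s=\tilde u(x)+\tau$. Run $L$ independent descents from $x$, with results $Y_1,\dots,Y_L$. Put $U_i=(Y_i+\tau)/s-1$.
3. Compute
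$$V=s^{1/m}\sum_{\ell=0}^{L}\binom{1/m}{\ell}U_1\cdots U_\ell .$$
Accept with probability $\frac43V-1$, moved to the nearest point of $[0,1]$.

Call $\omega$ *good* if $\tilde u$ is accurate on all strings of length at most $B$. By the union bound, $\omega$ is good with probability at least $1-\delta$.

Fix a good $\omega$. Then $s$ is a fixed number within a factor $e^\eta$ of $F$, so $s^{1/m}\in[2^{-1/16},2^{1/16}]$. By Lemma 17, the $U_i$ are independent with mean $z=F/s-1$, and
$$|U_i|\le e^{(2Q+1)\eta}-1=e^{1/4}-1<\tfrac12 .$$
In particular, $|z|<1/2$.

For $\ell\ge1$ we have $\big|\binom{1/m}{\ell}\big|\le1/m\le1/16$. So the sum in step 3 lies in $[15/16,17/16]$. Hence $V\in[3/4,3/2]$, and $\frac43V-1$ already lies in $[0,1]$.

By independence, $\mathbb E[U_1\cdots U_\ell]=z^\ell$. Comparing with the binomial series for $F^{1/m}=s^{1/m}(1+z)^{1/m}$ gives
$$|\mathbb EV-F^{1/m}|\le\frac{s^{1/m}}{16}\sum_{\ell>L}2^{-\ell}\le\delta .$$
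Averaging over all $\omega$, the acceptance probability is within $\delta+\frac43\delta$ of $\theta$.

After choosing $\omega$, the algorithm makes at most $LQ+1$ random choices. Implement each with fair coins, up to total variation distance $\delta/(LQ+1)$, computing the root to sufficient precision for the last one. All rationals involved have polynomial length, whether or not $\omega$ is good. We obtain a polynomial-time algorithm whose acceptance probability $p$ satisfies $|p-\theta|\le\frac{10}3\delta$.

Encode its coins by a relation $X$ of sufficiently large arity. The Immerman–Vardi theorem gives $\varphi$ with $\Pr_{\mathcal A}[\varphi]=p$. Now
$$\big|\tfrac34(1+p)-F^{1/m}\big|\le\tfrac52\delta\le3\delta F^{1/m}.$$
Let $\bar x$ have length $d+4$, so that $[\![\alpha]\!](\mathcal A)=\big(\frac34(1+p)\big)^m$. Since $3m\delta\le1$, this differs from $F$ by at most $6m\delta F\le\tau$. It therefore differs from $f(\mathcal A)$ by at most $2\tau=2^{-n^k}$. ∎

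We identify binary strings of length at least two with ordered structures in the usual way.

**Theorem 19.** A self-reducible function $u$ has an fpras if and only if some sentence $\alpha$ of $\mathsf{QFO}(\mathsf{Avg})$ satisfies $|[\![\alpha]\!]-u|\le1/4$ everywhere.

*Proof.* For necessity, apply Proposition 18 with $k=1$. For sufficiency, apply Proposition 14 and Lemma 4. ∎

Proposition 18 covers perfect matchings and #DNNF, which are self-reducible by deciding one edge or one variable. Through parsimonious reductions to #DNNF, it also covers #CFG and all of SpanL.

A single function is enough to recover all these counts. For a Boolean circuit $C$ with $\ell$ inputs and $\#C$ satisfying assignments, let $\mathrm{Pow}(C,1^m)=(2^\ell+\#C)^m$. This function is in TotP by Lemma 2, and it has an fpras by direct sampling.

**Corollary 20.** For every self-reducible $u$ with an fpras, there is a polynomial-time map $x\mapsto(C,1^m)$ such that, for $|x|\ge2$, the count $u(x)$ is the integer nearest to
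$$3^m\,2^{-(\ell+2)m}\,\mathrm{Pow}(C,1^m).$$

*Proof.* In Proposition 18 with $k=1$, let $C$ compute the truth value of $\varphi$ from the bits of $X$. ∎

### 6.2 Limits of the characterisations

We first explain why our sentences are allowed to take non-integer values.

**Proposition 21.** Suppose a logic has decidable syntax and only $\mathbb N$-valued sentences, and defines $f+1$ for every $\mathbb N$-valued $f$ with an fpras. Suppose also that an fpras and its time bound can be computed from each sentence. Then BPP has a complete language under polynomial-time many-one reductions.

*Proof.* For a sentence $\alpha$ on strings, let $L_\alpha=\{x:[\![\alpha]\!](x)\ge2\}$. Its fpras with $\varepsilon=1/4$ decides $L_\alpha$ with bounded error. The characteristic function of a BPP language has an fpras, so every such language is some $L_\alpha$, apart from strings of length less than two.

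Consider the triples $(\alpha,x,1^t)$ such that $x\in L_\alpha$, the fpras for $\alpha$ is constructed within $t$ steps, and its time bound on $x$ for $\varepsilon=1/4$ is at most $t$. They form a language in BPP to which every $L_\alpha$ reduces. ∎

This proof relativises, and there is an oracle relative to which BPP has no complete language [8].

Next we consider the hypothesis of Theorem 19. We relativise $\mathsf{QFO}(\mathsf{Avg})$ by replacing its FO(LFP) formulae with predicates decided by polynomial-time oracle machines.

**Proposition 22.** Relative to some oracle, there is a function in TotP that has a deterministic fully polynomial approximation scheme but is not within $1/4$ of any sentence of $\mathsf{QFO}(\mathsf{Avg})$.

*Proof.* Let $K_n=2^{\lfloor n/2\rfloor}$. Our oracle $O$ will contain $K_n$ or $K_n+1$ strings of each length $n\ge2$. Put
$$f(\mathcal A)=2^n+2^{2n}\,|O\cap\{0,1\}^n| .$$
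To see that $f\in\mathsf{TotP}^O$, guess a string of length $n$, create $2^{2n}$ additional paths if it is in $O$, and apply Lemma 2. To approximate $f$, output $2^n+2^{2n}K_n$ if $\varepsilon\ge1/K_n$. Otherwise query all $2^n<2\varepsilon^{-2}$ strings of length $n$.

Start with exactly $K_n$ strings of each length, and treat the sentences one at a time. For a sentence $\alpha$, choose a large length $n$ that is not yet frozen, and a structure $\mathcal A$ of size $n$. If $|[\![\alpha]\!](\mathcal A)-f(\mathcal A)|>1/4$, change nothing.

Otherwise expand $\alpha$ as in Proposition 14, and evaluate each leaf once, choosing $X$ at random at each average. This makes at most $P(n)$ oracle queries, for some polynomial $P$. At least $2^{n-1}$ strings of length $n$ lie outside $O$. So for one of them, say $z$, the probabilities of being queried sum over the leaves to at most $\lambda=P(n)2^{1-n}<1$. In particular, no deterministic leaf queries $z$.

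Add $z$ to $O$. Each average is at least 1 and changes by at most its probability of querying $z$. So $[\![\alpha]\!](\mathcal A)$ grows by a factor of at most $e^\lambda$, that is, by $O(P(n)2^{3n/2})$. Meanwhile $f(\mathcal A)$ grows by $2^{2n}$. For large $n$, the error now exceeds $1/4$.

In either case, freeze all lengths up to $n$ and all lengths that $\alpha$ can query on $\mathcal A$, and continue with the next sentence. ∎

## 7 Conclusions and open questions

We have captured TotP by a guarded second-order sum, without the recursion and two-step semantics of [1]. A guarded average captures the approximable functions, even on unordered structures. For self-reducible functions, finite averages determine the exact count after rounding.

Several questions remain. Can the rounding in Theorem 19 be avoided for natural problems such as the permanent? Does a natural function with an fpras require $\mathsf{Avg}^\infty$? Our sentences are obtained from existing approximation schemes, so it would also be useful to find directly written sentences for problems not yet known to have one. Finally, the question in [1] about a logic for which the permanent is complete under parsimonious reductions is not settled here.
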